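\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Modified scattering on asymptotically conic manifolds]{Sharp decay and modified scattering for nonlinear Schr\"odinger equations on asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

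\begin{abstract}
We determine the long-time behaviour of small localized solutions of the Schr\"odinger equation with nonlinearity $\kappa|u|^pu$, for every $p\ge 2/n$, on non-trapping asymptotically conic three-manifolds and one-ended surfaces. The solutions decay like $|t|^{-n/2}$. They scatter if $p>2/n$ and acquire a logarithmic phase if $p=2/n$. Thus the theorem of Hayashi and Naumkin holds on these manifolds with its Euclidean hypothesis on the data, whereas Strichartz estimates reach only $p\ge4/n$. The metric may be large and may have conjugate points of any multiplicity. Mild trapping is allowed, and in dimension three so are large short-range potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setup}

On $\R^n$ with $n\le3$, the long-time behaviour of small localized solutions of
\[
i\partial_tu+\Delta u=\kappa|u|^pu
\]
changes at $p=2/n$. Above this power they approach linear solutions. At this power they still decay at the linear rate, but their phase drifts logarithmically \cite{HN}. The proofs use the explicit free propagator or the vector fields $x+2it\nabla$.

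On a curved space the vector fields no longer commute with the equation. Moreover, geodesics can refocus, and at conjugate points the propagator violates the bound $|t|^{-n/2}$ \cite{HW,Tai}. Strichartz estimates survive focusing, but they give scattering only for $p\ge4/n$. We address the resulting question: does the Euclidean threshold $2/n$ persist for a general non-trapping metric, and is there modified scattering at the threshold?

Let $(X,g)$ be a connected complete Riemannian manifold of dimension $n\in\{2,3\}$. We call it \emph{asymptotically conic} if the complement of a compact set is $(r_0,\infty)\times Y$, with $Y$ closed, and there
\begin{equation}\label{eq:metric}
g=dr^2+r^2h(r),\qquad \|\partial_r^k(h(r)-h_0)\|_{C^l(Y)}\le C_{kl}\,r^{-k-\delta}\quad(k,l\ge0).
\end{equation}
Here $h_0$ is any metric on $Y$ and $\delta>0$. We may assume $\delta\le1/2$ and $r_0\ge2$. We extend $r$ smoothly to $X$ with $1\le r\le r_0$ on the compact part. The components of $(r_0,\infty)\times Y$ are the \emph{ends}, and
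\[
X_0=(0,\infty)_\varrho\times Y,\qquad g_0=d\varrho^2+\varrho^2h_0,
\]
is the limiting cone. Scattering metrics and long-range symbolic perturbations of the Euclidean metric take the form \eqref{eq:metric} in suitable coordinates \cite{JS,Bou}.

Let $H=-\Delta+V$, where $\Delta\le0$ is the Laplacian of $g$ and $V$ is real with $|\nabla^kV|\le C_kr^{-2-k-\delta}$. We write $\|\cdot\|$ for the norm of $L^2(X)$ and assume the following throughout.
\begin{itemize}
\item[(A)] If $n=2$, then $Y$ is connected and $V=0$. If $n=3$, then $\la Hf,f\ra\ge c\|\nabla f\|^2$ for some $c>0$ and all $f\in C_c^\infty(X)$.
\end{itemize}
The condition for $n=3$ excludes non-positive eigenvalues and a zero resonance. It holds whenever $V\ge0$.

We consider the Cauchy problem
\begin{equation}\label{eq:nls}
i\partial_tu=Hu+\kappa F(u),\qquad F(u)=|u|^pu,\qquad u(0)=u_0,
\end{equation}
with $\kappa\in\R$ and data in the space $\Sigma^s$ normed by
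\[
\|f\|_{\Sigma^s}=\|f\|_{H^s(X)}+\|r^sf\|.
\]

\subsection{The scattering threshold and main results}

The metric is \emph{non-trapping} if every geodesic leaves every compact set. We need only the following weaker property.
\begin{itemize}
\item[(R)] For each $\lambda_0>0$, the operators $r^{-1}(H-z)^{-1}r^{-1}$ are uniformly bounded on $L^2(X)$ for $\operatorname{Re}z\ge\lambda_0^2$ and $\operatorname{Im}z\ne0$.
\end{itemize}
Section~\ref{sec:resolvent} recalls why non-trapping metrics satisfy (R). Set
\[
\Theta(t)=\int_1^t\tau^{-np/2}\,d\tau,
\]
so that $\Theta(t)=\log t$ when $p=2/n$. For a function $W$ on $X_0$ define
\[
u_W(t,r,y)=t^{-n/2}e^{ir^2/4t}\,W(r/t,y)\exp\big(-i\kappa|W(r/t,y)|^p\,\Theta(t)\big)
\]
on the ends, and $u_W=0$ elsewhere.

\begin{theorem}[Decay and asymptotics]\label{thm:main}
Assume {\rm(A)}, and assume that $g$ is non-trapping or, more generally, that {\rm(R)} holds. Let $p\ge2/n$ and $s>n/2$. There are $\varepsilon_0,\nu_0>0$ such that, if $\varepsilon=\|u_0\|_{\Sigma^s}\le\varepsilon_0$, then \eqref{eq:nls} has a unique solution $u\in C(\R;H^1\cap L^\infty)$, and
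\begin{equation}\label{eq:decay}
\|u(t)\|_\infty\lesssim\varepsilon\la t\ra^{-n/2}.
\end{equation}
Moreover, there is $W\in L^2(X_0)\cap L^\infty(X_0)$ with $\|W\|_{L^2(X_0)}=\|u_0\|$ such that, for large $t$,
\begin{equation}\label{eq:asymp}
\|u(t)-u_W(t)\|+t^{n/2}\sup_{r\ge2t^{7/8}}|u(t)-u_W(t)|\lesssim\varepsilon t^{-\nu_0}.
\end{equation}
\end{theorem}

In particular, the rate in \eqref{eq:decay} is attained by every nonzero solution in the theorem.

\begin{corollary}[The scattering threshold]\label{cor:threshold}
Let $u$ be as in Theorem~\ref{thm:main}. If $p>2/n$, there is $u_+\in L^2(X)$ with
\[
\|u(t)-e^{-itH}u_+\|\lesssim\varepsilon^{1+p}t^{1-np/2},\qquad t\ge1.
\]
If $p=2/n$, $\kappa\ne0$ and $u_0\ne0$, then $e^{itH}u(t)$ has no limit in $L^2(X)$.
\end{corollary}

The linear estimate behind these results replaces the conservation of $\|(x+2it\nabla)^\beta u\|$. It holds without loss at an order beyond the Sobolev threshold $n/2$.

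\begin{theorem}[A Galilean estimate]\label{thm:linear}
Assume {\rm(A)} and {\rm(R)}. There is $\gamma_0>0$ such that, for $n/2<s\le n/2+\gamma_0$ and $t\ge1$,
\[
\big\|(1+t^2H)^{s/2}e^{-ir^2/4t}e^{-itH}f\big\|\lesssim\|f\|_{\Sigma^s}.
\]
\end{theorem}

\begin{remark}
At energy $\lambda^2$, condition (R) allows the loss of a full power of $\lambda$ relative to the non-trapping resolvent bound. It therefore includes the thin hyperbolic trapped sets of \cite{NZ,Dat}, where the loss is logarithmic. We do not treat $n\ge4$, large data, or surfaces with several ends or with a potential.
\end{remark}

\subsection{Strategy of the proof}

We estimate $w=e^{-ir^2/4t}u$ in the norm $\|(1+t^2H)^{s/2}w\|$, where $s=n/2+\gamma$ and $\gamma>0$ is small. This norm controls $t^{n/2}\|u\|_\infty$. Since it is based on $L^2$, its propagation requires no pointwise information about the propagator.

On an exact cone the linear flow conserves this norm. On $X$ there is an error measuring the failure of scale invariance. The nonlinearity creates a similar error, because $F$ does not preserve solutions of $Hf=0$. Taken at face value, both errors are too large by a factor $t^\gamma$.

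We split them at the length $L=t^{2\gamma/\alpha}$, where $\alpha$ is a H\"older exponent for harmonic functions on the ends. At lengths above $L$ the manifold is close to its cone, and we gain $L^{-\alpha}=t^{-2\gamma}$. The remaining errors are spatially localized, so time-averaged local decay gains a fixed power of $t$. This power absorbs all losses if $\gamma$ is small. The local decay needed at low energy is itself obtained by running the linear argument first at the regularity $1/2$.

The resulting bound allows slow growth in time. An ordinary differential equation along the rays $r=\varrho t$ then gives the sharp decay and the asymptotics.

\subsection{Literature review and related problems}

The failure of linear scattering for $p\le2/n$ on $\R^n$ goes back to Strauss \cite{Str} and Barab \cite{Bar}. Modified wave operators were constructed by Ozawa \cite{Oz} and Ginibre--Ozawa \cite{GO}. Hayashi--Naumkin \cite{HN} solved the small-data initial value problem for $n\le3$, with data in $\Sigma^s$ for $s>n/2$. We follow their scheme of coupling a slowly growing weighted norm to a sharp pointwise bound. Our derivation of the equation along rays follows Lindblad--Soffer \cite{LS} and the wave packet method of Ifrim--Tataru \cite{IT}.

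On the line, modified scattering with a potential has been studied extensively; see \cite{GPR,CP}. The operators $e^{i|x|^2/4t}(t^2H)^{s/2}e^{-i|x|^2/4t}$ and their commutator with the equation were introduced by Cuccagna--Georgiev--Visciglia \cite{CGV} for short-range powers on the line. Our norm is the geometric version of theirs. Li--Zhao \cite{LZ} used these operators for short-range powers and a class of regular potentials in higher Euclidean dimensions. Kawamoto--Mizutani \cite{KM} treated the final-state problem with potentials.

For variable metrics, global Strichartz estimates were proved in \cite{MMT,HZ,BM}. They give small-data scattering at the mass-critical power and for suitable larger powers. Rodnianski--Tao \cite{RT} studied long-time decay of linear solutions for compactly supported perturbations of $\R^3$. We know of no earlier result for general non-trapping metrics in dimension two or three that covers the range $2/n<p<4/n$ or gives modified scattering at $p=2/n$.

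\subsection{Organization of the paper}

Section~\ref{sec:tools} collects the elliptic estimates. Section~\ref{sec:commutator} computes and bounds the commutator, and Section~\ref{sec:localdecay} proves local decay. The nonlinearity is estimated in Section~\ref{sec:nonlinear}. The main results are proved in Section~\ref{sec:proofs}. Appendix~\ref{app:local} contains the chain rule and the local Cauchy theory.

\section{Elliptic and spectral tools}\label{sec:tools}

\subsection{Annuli and resolvents}

Fix $R_0=4r_0$ and a smooth cutoff $\psi$ equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty)$. Put
\[
\Psi_j=\psi(2^{-j}r/R_0),\qquad \chi_0=\Psi_0,\qquad \chi_j=\Psi_j-\Psi_{j-1}\quad(j\ge1).
\]
Then $\chi_j$ is supported in $A_j=\{2^{j-1}R_0<r<2^{j+1}R_0\}$. Let $A_j^*=\{2^{j-2}R_0<r<2^{j+2}R_0\}$. For $j=0$ we omit the lower bound on $r$ in both sets.

Write $|f|_{j,\sigma}$ for the $H^\sigma$ norm on $A_j$ in the metric $4^{-j}g$. These rescaled metrics are uniformly smooth, so interior regularity gives
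\begin{equation}\label{eq:elliptic}
|f|_{j,2}\lesssim R^{-n/2}\big(\|f\|_{L^2(A_j^*)}+R^2\|Hf\|_{L^2(A_j^*)}\big),\qquad R=2^j.
\end{equation}

For $\mu>0$ set
\[
G_\mu=(H+\mu^2)^{-1},\qquad J_\mu=\mu^2G_\mu,\qquad \Pi_\mu=1-J_\mu=HG_\mu.
\]
We say that $f$ has \emph{frequency at most $\lambda$} if $f=\one_{[0,\lambda^2]}(H)f$.

\begin{lemma}\label{lem:basic}
There is a smooth solution of $H\Phi=0$ with $\Phi\sim1$ and $\Phi=1+O(r^{-\delta/2})$. For $\mu>0$ and $a\ge0$,
\begin{gather}
\|\Phi^{-1}J_\mu f\|_\infty\le\|\Phi^{-1}f\|_\infty,\qquad \|J_\mu f\|_\infty\lesssim\mu^{n/2}\|f\|,\label{eq:J}\\
\|r^aG_\mu f\|\lesssim_a\la1/\mu\ra^a\mu^{-2}\|r^af\|.\label{eq:weight}
\end{gather}
If $f$ has frequency at most $\lambda$, then
\begin{equation}\label{eq:bernstein}
\|f\|_\infty+\lambda^{-2}\|Hf\|_\infty\lesssim\lambda^{n/2}\|f\|,\qquad \|r^{-\delta}f\|\lesssim\lambda^\delta\|f\|.
\end{equation}
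\end{lemma}

\begin{proof}
Radial integration on the ends and the Poincar\'e inequality on a compact connected set give the Hardy inequalities $\|r^{-1}f\|_q\lesssim\|\nabla f\|_q$ for $1\le q<n$ and $f\in C_c^\infty(X)$. Summing the scaled Sobolev inequalities on the $A_j$ then gives $\|f\|_{n/(n-1)}\lesssim\|\nabla f\|_1$. Hence $X$ satisfies the $n$-dimensional Nash inequality.

For $n=2$ take $\Phi=1$. For $n=3$, the functions $1+r^{-\delta/2}$ and $1-r^{-\delta/2}$ are a supersolution and a subsolution for large $r$. There is therefore a solution between them near infinity. Extend it to a smooth function $\Phi_0$ on $X$.

By (A) and the Lax--Milgram lemma, there is $k\in\dot H^1(X)$ with $Hk=-H\Phi_0$. Hardy's inequality and \eqref{eq:elliptic} give $k=O(r^{-1/2})$. Put $\Phi=\Phi_0+k$. Its negative part has compact support, and it vanishes by (A) when used as a test function in $H\Phi=0$. The strong maximum principle gives $\Phi>0$.

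The operator $\Phi^{-1}H\Phi$ on $L^2(\Phi^2dg)$ has quadratic form $\int|\nabla f|^2\Phi^2\,dg$. Its semigroup contracts $L^\infty$, and by Nash's inequality its $L^2\to L^\infty$ norm is $O(t^{-n/4})$ \cite{Dav}. Taking the Laplace transform and using $n<4$ proves \eqref{eq:J}. The first bound in \eqref{eq:bernstein} follows. For the second, split $X$ at $r=1/\lambda$.

Finally, let $\omega=(\ell^2+r^2)^{a/2}$ with $\ell=C_a\la1/\mu\ra$, so that $|\nabla\omega|\le\mu\omega/2$. Since $H\ge0$,
\[
\operatorname{Re}\la(H+\mu^2)k,\omega^2k\ra\ge\mu^2\|\omega k\|^2-\|k\nabla\omega\|^2\ge\tfrac34\mu^2\|\omega k\|^2.
\]
Apply this to $k=G_\mu f$, first with $\omega$ truncated from above. This gives \eqref{eq:weight}.
\end{proof}

\subsection{Oscillation at low frequency}

Let $\iota=0$ if $n=2$ and $\iota=1$ if $n=3$.

\begin{lemma}\label{lem:holder}
There is $0<\alpha<\delta/2$ with the following property. Suppose that $f$ is smooth, $|f|\le1$ and $|Hf|\le\lambda^2\le1$. For each end there is a constant $c$ with $|c|\lesssim1$ such that, on this end,
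\[
|f-c|\lesssim(\lambda r)^\alpha+\iota\,r^{-\alpha}.
\]
If $n=2$, the estimate holds on all of $X$.
\end{lemma}

\begin{proof}
We may assume that $f$ is real and $\lambda$ is small. Fix an end. Let $m_R$ and $M_R$ be the minimum and maximum of $f$ on its cross section $r=R$, and put $\eta(R)=\lambda^2R^2+\iota R^{-\delta}$. We claim that, for $R$ larger than a fixed constant,
\begin{equation}\label{eq:maxprinciple}
m_R-C\eta(R)\le f\le M_R+C\eta(R)\qquad\text{on }R/4\le r\le R.
\end{equation}
For $n=2$ we claim this on all of $D=\{r\le R\}$. It suffices to prove the upper bound.

Let $n=2$. Solve $-\Delta k=1$ in $D$ with zero boundary values, and extend $k$ by zero. Then $(-\Delta+\mu^2)k\le(1+\mu^2\|k\|_\infty)\one_D$ in distributions. By \eqref{eq:J},
\[
\|k\|_\infty\lesssim\mu R\,(\mu^{-2}+\|k\|_\infty).
\]
Taking $\mu$ to be a small multiple of $1/R$ gives $\|k\|_\infty\lesssim R^2$. The claim follows because $f-\lambda^2k$ is subharmonic in $D$.

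Let $n=3$. Fix $R_1$ so large that $\Delta r^2\ge1$ and $-\Delta r^{-\delta}\gtrsim r^{-2-\delta}$ on $r\ge R_1$. For large $C_1$, the function $f+C_1(\lambda^2r^2-r^{-\delta})$ is subharmonic there. Increasing $C_1$, we ensure that its values on $r=R_1$ lie below its values on $r=R$ whenever $R\ge4R_1$. The maximum principle proves the claim.

Next apply the inhomogeneous Harnack inequality on the connected annulus $R/4<r<R$ to the nonnegative functions $M_R+C\eta(R)-f$ and $f-m_R+C\eta(R)$. On this annulus $R^2|\Delta f|\lesssim\eta(R)$. Adding the two inequalities gives
\[
M_{R/2}-m_{R/2}\le\vartheta(M_R-m_R)+C\eta(R)
\]
with a fixed $\vartheta<1$. Choose $\alpha<\delta/2$ with $2^{-\alpha}>\vartheta$, and iterate downwards from $R\sim1/\lambda$. By \eqref{eq:maxprinciple}, the oscillation of $f$ on $R/4\le r\le R$ is then $O((\lambda R)^\alpha+\iota R^{-\alpha})$.

For $n=2$ this also bounds the oscillation on $r\le R$, and we let $c$ be the value of $f$ at a fixed point. For $n=3$, let $c$ be a value of $f$ on $r=\lambda^{-1/2}$ and sum over the intervening dyadic annuli, noting that $\lambda^{\alpha/2}\le(\lambda r)^\alpha+r^{-\alpha}$. The estimate is trivial for $r\gtrsim1/\lambda$, and for $n=3$ also when $r\lesssim1$.
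\end{proof}

From now on $\alpha$ is fixed.

\begin{lemma}\label{lem:gain}
For $0<\mu\le1$,
\[
\|r^{-\delta/2}\nabla G_\mu f\|+\iota\|r^{-1-\delta/2}G_\mu f\|+\mu\|r^{-\delta}G_\mu f\|\lesssim\mu^{\alpha-1}\|f\|.
\]
\end{lemma}

\begin{proof}
For the last term, split at $r=1/\mu$ and use \eqref{eq:J}. For the others, let $k$ have frequency at most $\lambda$, with $\|k\|=1$. We show that
\begin{equation}\label{eq:gainpiece}
\|r^{-\delta/2}\nabla k\|+\iota\|r^{-1-\delta/2}k\|\lesssim\lambda\min(1,\lambda)^\alpha.
\end{equation}
By (A), $\|\nabla k\|\lesssim\lambda$. This settles the case $\lambda\ge1$ and the region $r\gtrsim1/\lambda$.

Consider $A_j$ with $R=2^j\le1/\lambda$. If $n=3$, then \eqref{eq:elliptic} and \eqref{eq:bernstein} bound its contribution by $CR^{1/2-\delta/2}\lambda^{3/2}$. If $n=2$, first subtract the constant given by Lemma~\ref{lem:holder}; the bound is then $CR^{-\delta/2}\lambda(\lambda R)^\alpha$. Summing in $j$ proves \eqref{eq:gainpiece}.

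Now decompose $f$ into dyadic spectral pieces and use
\[
\sum_{\lambda\in2^{\mathbb Z}}\frac{\lambda\min(1,\lambda)^\alpha}{\lambda^2+\mu^2}\lesssim\mu^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{The resolvent condition}\label{sec:resolvent}

We use the following known results.
\begin{enumerate}
\item The operator $H$ has no positive eigenvalues, and $r^{-1}(H-z)^{-1}r^{-1}$ is uniformly bounded for $\operatorname{Im}z\ne0$ and $\operatorname{Re}z$ in a compact subset of $(0,\infty)$ \cite{IS}.
\item If $g$ is non-trapping, the norm of $r^{-1}(-\Delta-z)^{-1}r^{-1}$ is $O((\operatorname{Re}z)^{-1/2})$ as $\operatorname{Re}z\to\infty$ \cite{CPV}; see \cite{VZ} for scattering metrics.
\end{enumerate}
Since $r^2V$ is bounded, a Neumann series extends (2) to $H$. Thus non-trapping implies (R). By the theory of locally smooth operators \cite[Section~XIII.7]{RS}, (R) implies
\begin{equation}\label{eq:kato}
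\int_\R\|r^{-1}e^{-itH}\one_{[\lambda_0^2,\infty)}(H)f\|^2\,dt\le C_{\lambda_0}\|f\|^2\qquad(\lambda_0>0).
\end{equation}
We use (R) only through \eqref{eq:kato}.

\section{The Galilean commutator}\label{sec:commutator}

\subsection{The conjugated equation}

Put
\[
\phi=r^2,\qquad Z=\tfrac12\nabla\phi\cdot\nabla,\qquad \theta=\tfrac14\Delta\phi-\tfrac n2,\qquad b=\tfrac1{16}|\nabla\phi|^2-\tfrac14\phi.
\]
On the ends, $Z=r\partial_r$ and $b=0$. By \eqref{eq:metric}, both $\theta$ and $\Hess\phi-2g$ are $O(r^{-\delta})$, and each derivative gains a factor $r^{-1}$.

If $u$ solves \eqref{eq:nls}, then $w=e^{-i\phi/4t}u$ solves
\begin{equation}\label{eq:w}
i\partial_tw=H(t)w+\kappa F(w),\qquad H(t)=H-\frac it\Big(Z+\frac n2+\theta\Big)+\frac b{t^2}.
\end{equation}
The linear part has the unitary propagator
\[
S(t,\tau)=e^{-i\phi/4t}e^{-i(t-\tau)H}e^{i\phi/4\tau}.
\]
The failure of scale invariance is measured by
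\begin{equation}\label{eq:B}
Bf:=2Hf+[Z+\theta,H]f=\dv\big((\Hess\phi-2g)\nabla f\big)+(\Delta\theta+2V+ZV)f.
\end{equation}
Here we used the virial identity
\[
\big[-\Delta,\,Z+\tfrac14\Delta\phi\big]=-\dv(\Hess\phi\,\nabla\,\cdot\,)-\tfrac14\Delta^2\phi.
\]

Throughout, $N$ ranges over $\{1,2,4,\dots\}$. For fixed $N$ and $\mu=N/t$ we have $\Pi_\mu=1-(1+t^2H/N^2)^{-1}$. Therefore
\[
\partial_t\Pi_{N/t}+i[H(t),\Pi_{N/t}]=t^{-1}\cR_{\mu,t},\qquad \cR_{\mu,t}:=G_\mu\big(B+it^{-1}[b,H]\big)J_\mu.
\]
For $1\le T\le t$ this gives
\begin{equation}\label{eq:duhamel}
\Pi_{N/t}w(t)=S(t,T)\Pi_{N/T}w(T)+\int_T^tS(t,\tau)\Big(\frac1\tau\cR_{N/\tau,\tau}w-i\kappa\Pi_{N/\tau}F(w)\Big)\,d\tau.
\end{equation}
To justify this formula, first take Schwartz data and a Schwartz forcing term in place of $F(w)$. All operators in \eqref{eq:duhamel} are bounded on $L^2$, so it extends by density to data in $L^2$ and forcing in $L^1_tL^2$.

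\subsection{Bounds for the remainder}

Define
\[
Q_\mu(w)=\|\Pi_\mu w\|+\min(\mu^{-n/2},\mu^{-2})\|J_\mu w\|_\infty.
\]

\begin{proposition}\label{prop:remainder}
Let $t\ge1$ and $\mu\ge1/t$. Then
\begin{align}
\|r^\delta\cR_{\mu,t}w\|&\lesssim\la1/\mu\ra^3Q_\mu(w),\label{eq:Rloc}\\
\|\cR_{\mu,t}w\|&\lesssim\mu^\alpha Q_\mu(w)\qquad\text{if }\mu\le1.\label{eq:Rsmall}
\end{align}
\end{proposition}

\begin{proof}
Write $f=J_\mu w$ and $Q=Q_\mu(w)$, so that $Hf=\mu^2\Pi_\mu w$. Since $n\le3$, we have $r^{-2}\in L^2(X)$. Thus \eqref{eq:B} and \eqref{eq:elliptic} give
\[
\|r^\delta Bf\|+\|r^\delta[b,H]f\|\lesssim\|Hf\|+\|r^{-2}f\|\lesssim\mu^2\|\Pi_\mu w\|+\|f\|_\infty.
\]
Now \eqref{eq:Rloc} follows from \eqref{eq:weight}.

Let $\mu\le1$. The term containing $b$ equals $-it^{-1}[b,J_\mu]w$. Since $b$ has compact support, its norm is
\[
O\big(t^{-1}(\|f\|_\infty+\|\Pi_\mu w\|)\big)=O(\mu Q).
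\]
For the term containing $B$, write $f=f_1+f_2$ with $f_1=\psi(\mu r)f$. Summing \eqref{eq:elliptic} over the annuli meeting the supports of $f_2$ and $f_1$, respectively, gives
\begin{equation}\label{eq:f12}
\|Bf_2\|\lesssim\mu^{2+\delta}Q,\qquad \|r^{-\delta/2}\nabla f_1\|+\|r^{-1-\delta/2}f_1\|\lesssim\mu Q.
\end{equation}
In particular, $\|G_\mu Bf_2\|\lesssim\mu^\delta Q$.

It remains to bound $\la Bf_1,G_\mu k\ra$ for $\|k\|=1$. If $n=3$, integrate the divergence in \eqref{eq:B} by parts. The coefficient of order zero is $O(r^{-2-\delta})$, so \eqref{eq:f12} and Lemma~\ref{lem:gain} give the bound $C\mu Q\cdot\mu^{\alpha-1}$.

If $n=2$, then $V=0$, and we also write the term of order zero as
\[
(\Delta\theta)f_1=\dv(f_1\nabla\theta-\theta\nabla f_1)+\theta\Delta f_1.
\]
All divergence terms are bounded as before. Finally, \eqref{eq:elliptic} gives $\|\Delta f_1\|\lesssim\mu^2Q$, and Lemma~\ref{lem:gain} gives $\|\theta G_\mu k\|\lesssim\mu^{\alpha-2}$. This proves \eqref{eq:Rsmall}.
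\end{proof}

\section{Time-averaged local decay}\label{sec:localdecay}

For $T\ge1$ let
\[
\cD(T)=\sup_{\|f\|=1}\Big(\frac1T\int_{-T}^T\|r^{-\delta}e^{-i\tau H}f\|^2\,d\tau\Big)^{1/2}.
\]
The phase factors in $S$ commute with $r^{-\delta}$. Hence, for $T\le t\le2T$,
\begin{equation}\label{eq:Sdecay}
\int_T^t\|r^{-\delta}S(\tau,t)k\|^2\,d\tau\le T\,\cD(T)^2\|k\|^2.
\end{equation}

At a given time $t$ we use the orthogonal decomposition $w=\sum_\lambda w_\lambda$, where $\lambda$ ranges over $\{1/t,2/t,4/t,\dots\}$. The first piece is $\one_{[0,1/t)}(\sqrt H)w$, and the others are $w_\lambda=\one_{[\lambda/2,\lambda)}(\sqrt H)w$.

\begin{proposition}\label{prop:localdecay}
We have $\cD(T)\lesssim T^{-\delta/16}$.
\end{proposition}

\begin{proof}
First, $\cD(T)\to0$. Indeed, frequencies at most $\lambda_0$ contribute $O(\lambda_0^\delta)$ by \eqref{eq:bernstein}. For fixed $\lambda_0$, the other frequencies contribute $o(1)$ by \eqref{eq:kato} and H\"older's inequality.

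To obtain a rate, let $f\in\Sigma^2$ and $w(t)=e^{-i\phi/4t}e^{-itH}f$. Put
\[
z(t)=\|w(t)\|+\sup_NN^{1/2}\|\Pi_{N/t}w(t)\|.
\]
By Lemma~\ref{lem:local}, $z(t)\lesssim\|f\|_{\Sigma^2}$ on each bounded interval in $[1,\infty)$. We have $\|w_\lambda\|\lesssim(t\lambda)^{-1/2}z(t)$. Hence, for $\mu=N/t$,
\[
\|J_\mu w\|_\infty\lesssim\sum_\lambda\min(1,\mu^2/\lambda^2)\,\lambda^{n/2}(t\lambda)^{-1/2}z(t)\lesssim\mu^{n/2}N^{-1/2}z(t).
\]
Thus $Q_{N/t}(w)\lesssim N^{-1/2}z(t)$.

Fix $\mu_0\in(0,1)$ and apply \eqref{eq:duhamel} with $\kappa=0$. If $N/T\le\mu_0$, use \eqref{eq:Rsmall}. Otherwise use \eqref{eq:Rloc} and the dual of \eqref{eq:Sdecay}. We obtain
\[
\sup_{[T,2T]}z\le z(T)+C\big(\mu_0^\alpha+\mu_0^{-3}\cD(T)\big)\sup_{[T,2T]}z.
\]
Choose first $\mu_0$ small and then $T$ large. It follows that $\sup_{[T,2T]}z\le2^{1/4}z(T)$, and so $z(t)\lesssim t^{1/4}\|f\|_{\Sigma^2}$.

Taking $N\sim t$, we have $\|r^{-2}w\|\lesssim Q_{N/t}(w)\lesssim t^{-1/2}z(t)$. Using complex conjugation for negative times, we conclude that
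\[
\|r^{-2}e^{-itH}f\|\lesssim\la t\ra^{-1/4}\|f\|_{\Sigma^2},\qquad t\in\R.
\]
By \eqref{eq:weight}, $J_1^2r^{-2}$ maps $L^2$ to $\Sigma^2$. So $r^{-2}e^{-itH}J_1^2r^{-2}$ has norm $O(\la t\ra^{-1/4})$. The $TT^*$ argument and Schur's test give
\[
\int_{-T}^T\|r^{-2}e^{-i\tau H}J_1f\|^2\,d\tau\lesssim T^{3/4}\|f\|^2.
\]
We may remove $J_1$ from this estimate: it is invertible at frequencies at most $1$, and \eqref{eq:kato} covers the other frequencies. To finish, use $\|r^{-\delta}k\|\le\|r^{-2}k\|^{\delta/2}\|k\|^{1-\delta/2}$ and H\"older's inequality in time.
\end{proof}

\section{Estimates above the Sobolev threshold}\label{sec:nonlinear}

\subsection{The time-dependent norm}

The spaces $\Sigma^s$ decrease with $s$, so from now on we assume
\begin{equation}\label{eq:gamma}
s=\frac n2+\gamma,\qquad 0<\gamma\le\gamma_0:=\frac{\alpha\delta}{128}.
\end{equation}
In particular, $\gamma<\alpha$ and $1<s<1+\min(p,1)$. For $t\ge1$ define
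\[
\|w\|_{s,t}^2=\|w\|^2+\sum_NN^{2s}\|\Pi_{N/t}w\|^2\sim\|(1+t^2H)^{s/2}w\|^2.
\]
The equivalence follows from the spectral theorem, since $0<s<2$.

In this section $t$ and $w$ are fixed. We write
\[
\cE=\|w\|_{s,t},\qquad M=\|w\|_\infty,\qquad \beta_\lambda=(t\lambda)^s\|w_\lambda\|.
\]
Then $\sum_\lambda\beta_\lambda^2\lesssim\cE^2$, and \eqref{eq:bernstein} gives
\begin{equation}\label{eq:pieces}
\|w_\lambda\|_\infty+\lambda^{-2}\|Hw_\lambda\|_\infty\lesssim t^{-s}\lambda^{-\gamma}\beta_\lambda.
\end{equation}
For $\Pi_\mu w_\lambda$ we gain a factor $\min(1,\lambda^2/\mu^2)$. Summing in $\lambda$ gives
\begin{equation}\label{eq:sobolev}
M\lesssim t^{-n/2}\cE,\qquad \|\Pi_\mu w\|_\infty\lesssim t^{-n/2}(t\mu)^{-\gamma}\cE.
\end{equation}

\begin{definition}
A family $(f_N)$ in $L^2(X)$ has \emph{size} $(a,a')$ if $f_N=f_N'+f_N''$ with
\[
\sum_NN^{2s}\|f_N'\|^2\lesssim a^2,\qquad \sum_NN^{2s}\|r^\delta f_N''\|^2\lesssim(a')^2.
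\]
\end{definition}

We make all such splittings at the length $L=t^{2\gamma/\alpha}$.

\begin{proposition}\label{prop:linearsize}
The family $(\cR_{N/t,t}w)$ has size $(t^{-\gamma}\cE,\ t^{7\gamma/\alpha}\cE)$.
\end{proposition}

\begin{proof}
Write $\mu=N/t$. Since $n/2<s<2$,
\begin{equation}\label{eq:sumM}
\sum_NN^{2s}\min(\mu^{-n},\mu^{-4})M^2\lesssim t^{2s}M^2\lesssim t^{2\gamma}\cE^2.
\end{equation}
As $\|J_\mu w\|_\infty\lesssim M$, this gives $\sum_NN^{2s}Q_\mu(w)^2\lesssim t^{2\gamma}\cE^2$. Use \eqref{eq:Rsmall} for $\mu\le1/L$ and \eqref{eq:Rloc} for $\mu>1/L$. The resulting size is $(L^{-\alpha}t^\gamma\cE,\ L^3t^\gamma\cE)$, which suffices.
\end{proof}

\subsection{Decomposition into annuli}

Let $j_*=\lfloor\log_2t\rfloor$.

\begin{lemma}\label{lem:analysis}
There is a function $c$, constant on each end and satisfying $|c|\le M$, with the following property. Put $c_j=c$ for $1\le j\le j_*$ and $c_j=0$ for $j>j_*$. Put $c_0=c$ if $n=2$ and $c_0=0$ if $n=3$. Then
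\begin{equation}\label{eq:analysis}
2^{-j\gamma}|w-c_j|_{j,s}\lesssim t^{-s}a_j+2^{-j\alpha}t^{-n/2}\cE,\qquad \sum_ja_j^2\lesssim\cE^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $R=2^j$. Since $H^s=(L^2,H^2)_{s/2,2}$ on the rescaled annuli, \eqref{eq:elliptic} gives
\begin{align*}
R^{-2\gamma}\Big|\sum_{\lambda R>1}w_\lambda\Big|_{j,s}^2
&\lesssim R^{-2\gamma}\sum_{\lambda R>1}(\lambda R)^{2s}\big(|w_\lambda|_{j,0}^2+(\lambda R)^{-4}|w_\lambda|_{j,2}^2\big)\\
&\lesssim\sum_\lambda\lambda^{2s}\big(\|w_\lambda\|_{L^2(A_j^*)}^2+\lambda^{-4}\|Hw_\lambda\|_{L^2(A_j^*)}^2\big).
\end{align*}
The sum over $j$ is $O(t^{-2s}\cE^2)$. This settles $j>j_*$, where $\lambda R>1$ for every $\lambda$.

Let $j\le j_*$. For $\lambda\le1$, let $c^\lambda$ be the constant on each end that Lemma~\ref{lem:holder} associates with $w_\lambda$. Put $\tilde c=\sum_{\lambda\le1}c^\lambda$. For $\lambda R\le1$, that lemma, \eqref{eq:elliptic} and \eqref{eq:pieces} give
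\[
R^{-\gamma}|w_\lambda-c^\lambda|_{j,2}\lesssim t^{-s}\beta_\lambda\big((\lambda R)^{\alpha-\gamma}+R^{-\alpha}\lambda^{-\gamma}\big).
\]
Here we also used $R^2|Vc^\lambda|\lesssim R^{-\delta}|c^\lambda|$. For $\lambda R>1$ we have
\[
R^{-\gamma}|c^\lambda|\lesssim t^{-s}\beta_\lambda(\lambda R)^{-\gamma}.
\]
The terms with $(\lambda R)^{\alpha-\gamma}$ and $(\lambda R)^{-\gamma}$ are convolutions of $(\beta_\lambda)$ with summable sequences, so they can be included in $a_j$. The remaining terms sum to $O(R^{-\alpha}t^{-s+\gamma}\cE)$. This proves \eqref{eq:analysis} with $\tilde c$ in place of $c$. For $n=3$ and $j=0$ no constant is needed, since $\sum_{\lambda\le1}|w_\lambda|_{0,2}\lesssim t^{-n/2}\cE$.

Finally, on each end let $c$ be the point of the disc $\{|z|\le M\}$ nearest to $\tilde c$. Then $|c-\tilde c|\le|w-\tilde c|$ pointwise, so \eqref{eq:analysis} holds for $c$ as well.
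\end{proof}

\begin{lemma}\label{lem:synthesis}
Let $f=\sum_j\chi_jf_j\in L^2(X)$ and $\Lambda^2=t^{2s}\sum_j2^{-2j\gamma}|f_j|_{j,s}^2$. Then
\[
\sum_NN^{2s}\|\Pi_{N/t}f\|^2\lesssim\Lambda^2.
\]
If $f_j=0$ for $2^j>L$, then also
\[
\sum_NN^{2s}\|r^\delta\Pi_{N/t}f\|^2\lesssim L^2\Lambda^2.
\]
\end{lemma}

\begin{proof}
For $\mu=N/t$ let
\[
K_j(\mu)=\inf_{f_j=f'+f''}\big(|f'|_{j,0}+(2^j\mu)^{-2}|f''|_{j,2}\big).
\]
Real interpolation gives $\sum_\mu(2^j\mu)^{2s}K_j(\mu)^2\lesssim|f_j|_{j,s}^2$. Use $\|\Pi_\mu\|\le1$ on the parts $\chi_jf'$, and $\Pi_\mu=G_\mu H$ on the parts $\chi_jf''$. Since the annuli have bounded overlap,
\[
\|\Pi_\mu f\|^2\lesssim\sum_j2^{jn}K_j(\mu)^2.
\]
Multiplying by $(t\mu)^{2s}$ and summing proves the first claim.

Under the support assumption, \eqref{eq:weight} gives the same estimate for $\|r^\delta\Pi_\mu f\|^2$ with an extra factor $(L\la1/\mu\ra)^{2\delta}$. For $\mu\ge1/L$ this factor is $O(L^2)$, because $\delta\le1/2$. For $\mu<1/L$, use $K_j(\mu)\le|f_j|_{j,0}$ and
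\[
\sum_{\mu<1/L}\mu^{2s}(L/\mu)^{2\delta}\lesssim L^{4\delta-2s}\le L^2\,2^{-2js}\qquad(2^j\le L).\qedhere
\]
\end{proof}

\subsection{The nonlinear estimate}

\begin{proposition}\label{prop:nonlinear}
The family $(\Pi_{N/t}F(w))$ has size $(M^p\cE,\ t^{7\gamma/\alpha}M^p\cE)$.
\end{proposition}

\begin{proof}
With the constants of Lemma~\ref{lem:analysis}, write
\[
F(w)=\sum_j\chi_j\big(F(w)-F(c_j)\big)+D,\qquad D=\sum_j\chi_jF(c_j).
\]
Lemma~\ref{lem:chain} gives $|F(w)-F(c_j)|_{j,s}\lesssim M^p|w-c_j|_{j,s}$. Apply Lemma~\ref{lem:synthesis} separately to the terms with $2^j>L$ and those with $2^j\le L$. By \eqref{eq:analysis}, together they contribute a family of size
\[
\big((1+t^\gamma L^{-\alpha})M^p\cE,\ \ Lt^\gamma M^p\cE\big).
\]
This is within the claimed bound.

It remains to treat $\Pi_\mu D=G_\mu HD$, where $\mu=N/t$. We have $D=F(c)(\Psi_{j_*}-\iota\Psi_0)$. Thus $HD=D_1+D_2$, where
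\[
D_1=-F(c)\Delta\Psi_{j_*},\qquad |D_2|\lesssim\iota M^{1+p}r^{-2-\delta}.
\]
By \eqref{eq:sobolev},
\[
\|G_\mu D_1\|\lesssim\mu^{-2}t^{n/2-2}M^{1+p}\lesssim N^{-2}M^p\cE.
\]
Since $s<2$, this family has size $(M^p\cE,0)$.

The term $D_2$ occurs only for $n=3$. For $\mu\le1$, split it at $r=1/\mu$. Use the dual of Lemma~\ref{lem:gain} on the inner part and $\|G_\mu\|\le\mu^{-2}$ on the outer part. This gives
\[
\|G_\mu D_2\|\lesssim\big(\mu^{\alpha-1}\mu^{-1/2}+\mu^{-2}\mu^{1/2+\delta}\big)M^{1+p}\lesssim\mu^{\alpha-3/2}M^{1+p}.
\]
For all $\mu$, \eqref{eq:weight} gives
\[
\|r^\delta G_\mu D_2\|\lesssim\la1/\mu\ra^3\min(\mu^{-3/2},\mu^{-2})M^{1+p}.
\]
Splitting at $\mu=1/L$ and using \eqref{eq:sumM}, we see that $(G_\mu D_2)$ has size $(t^{-\gamma}M^p\cE,\ t^{7\gamma/\alpha}M^p\cE)$.
\end{proof}

\section{Decay and modified scattering}\label{sec:proofs}

Let $u$ be the maximal $\Sigma^s$ solution given by Lemma~\ref{lem:local}. By time reversal it suffices to consider positive times. For $t\ge1$ put $w=e^{-i\phi/4t}u$ and
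\[
\cE(t)=\|w(t)\|_{s,t},\qquad m(t)=t^{n/2}\|\Phi^{-1}w(t)\|_\infty.
\]
Then $\cE$ is locally bounded, $m$ is continuous, and $m\lesssim\cE$. In the next two propositions, $[T,t]\subset[T,2T]$ is an interval of existence, and $\cE^*$ and $m^*$ are the suprema of $\cE$ and $m$ on it.

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
We have
\[
\cE(t)\le\cE(T)+C\big(T^{-\gamma}+|\kappa|(m^*)^p\big)\cE^*.
\]
\end{proposition}

\begin{proof}
Suppose that $(f_N(\tau))$ has size $(a,a')$ for each $\tau\in[T,t]$. Let $\sum_N\|k_N\|^2=1$. By Cauchy--Schwarz and \eqref{eq:Sdecay},
\begin{align*}
\int_T^t\Big|\sum_NN^s\la S(t,\tau)f_N(\tau),k_N\ra\Big|\,d\tau
&\lesssim\int_T^t\Big(a+a'\Big(\sum_N\|r^{-\delta}S(\tau,t)k_N\|^2\Big)^{1/2}\Big)d\tau\\
&\le T\big(a+a'\cD(T)\big).
\end{align*}
Proposition~\ref{prop:localdecay} and \eqref{eq:gamma} give $T^{7\gamma/\alpha}\cD(T)\lesssim T^{-\gamma}$. Since $p\ge2/n$, we also have $\|w(\tau)\|_\infty^p\lesssim T^{-1}(m^*)^p$.

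Apply these bounds to the integral in \eqref{eq:duhamel}, using Propositions~\ref{prop:linearsize} and~\ref{prop:nonlinear}. The result follows from the triangle inequality, because $S$ is unitary and $\|w(t)\|$ is conserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $\kappa=0$. For large $T$, Proposition~\ref{prop:energy} gives
\[
\sup_{[T,2T]}\cE\le(1-CT^{-\gamma})^{-1}\cE(T).
\]
The product of these factors over large dyadic $T$ converges. Lemma~\ref{lem:local} covers bounded times.
\end{proof}

\subsection{The equation along rays}

For $(\varrho,y)\in X_0$ with $t\varrho>r_0$, put
\[
v(t,\varrho,y)=t^{n/2}w(t,t\varrho,y).
\]
Set $\nu=\gamma/16$.

\begin{proposition}\label{prop:ode}
Suppose that $T$ is large and $m^*\le1$. Uniformly on $\varrho\ge T^{-1/8}$,
\begin{equation}\label{eq:ode}
v(t)=v(T)\exp\big(-i\kappa|v(T)|^p(\Theta(t)-\Theta(T))\big)+O(T^{-\nu}\cE^*).
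\end{equation}
Moreover,
\begin{equation}\label{eq:m}
m(t)\le m(T)+CT^{-\nu}\cE^*.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau\in[T,t]$. Interior gradient estimates on balls of radius comparable to $\min(r,1/\lambda)$, together with \eqref{eq:pieces}, give
\[
|\nabla w_\lambda|\lesssim(\lambda+r^{-1})\tau^{-s}\lambda^{-\gamma}\cE^*.
\]
Consider points $x,x'$ of an end at distance $d\ll r(x)$. Use the gradient bound for $\lambda d\le1$ and \eqref{eq:pieces} for $\lambda d>1$. This gives
\begin{equation}\label{eq:modulus}
\tau^{n/2}|w(\tau,x)-w(\tau,x')|\lesssim\big((d/\tau)^\gamma+d/r(x)\big)\cE^*.
\end{equation}

On the ends, \eqref{eq:w} becomes
\begin{equation}\label{eq:v}
i\partial_\tau v=-\tau^{-2}\Delta_{g_\tau}v+\big(V-i\tau^{-1}\theta\big)v+\kappa\tau^{-np/2}F(v).
\end{equation}
Here $g_\tau=d\varrho^2+\varrho^2h(\tau\varrho)$, and $V,\theta$ are evaluated at $(\tau\varrho,y)$.

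Fix a point of $X_0$ with $\varrho\ge T^{-1/8}$, and let $\ell=T^{-1/4}$. Choose $\zeta\ge0$ supported in the ball of radius $\ell$ about this point, with $\int\zeta\,dg_0=1$ and $|\nabla^k\zeta|\lesssim\ell^{-n-k}$ for $k\le2$. Put
\[
z(\tau)=\int\zeta\,v(\tau)\,dg_0.
\]
By \eqref{eq:modulus}, on the ball we have
\[
|v-z|\lesssim(T^{-\gamma/4}+T^{-1/8})\cE^*\lesssim T^{-\nu}\cE^*.
\]

Test \eqref{eq:v} against $\zeta$. After two integrations by parts, the Laplacian contributes $O(T^{-2}\ell^{-2}\cE^*)$. Since $r\gtrsim T^{7/8}$ on the support, the terms containing $V$ and $\theta$ contribute $O((T^{-7/4}+T^{-1-7\delta/8})\cE^*)$. Also $F$ is Lipschitz on bounded sets. Therefore
\[
iz'=\kappa\tau^{-np/2}F(z)+O(T^{-1-\nu}\cE^*).
\]
Since $\Theta(2T)-\Theta(T)\le\log2$, Gronwall's inequality proves \eqref{eq:ode}.

Let $U=\{r\ge tT^{-1/8}\}$. Both at time $T$ and at time $t$, the rays under consideration lie where $\Phi=1+O(T^{-7\delta/16})$. Thus \eqref{eq:ode} gives
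\[
t^{n/2}\|\Phi^{-1}\one_Uw(t)\|_\infty\le m(T)+CT^{-\nu}\cE^*.
\]
To include the rest of $X$, take $\mu=T^{1/16}/t$ and write
\[
w(t)=J_\mu(\one_Uw)+J_\mu(\one_{X\setminus U}w)+\Pi_\mu w.
\]
The first term is controlled by the contraction in \eqref{eq:J}. By the second bound in \eqref{eq:J}, the second term is $O((\mu tT^{-1/8})^{n/2}\|w\|_\infty)=O(T^{-n/32}t^{-n/2}\cE^*)$. By \eqref{eq:sobolev}, the third is $O(T^{-\nu}t^{-n/2}\cE^*)$. This proves \eqref{eq:m}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Decay.} Choose a large dyadic $T_0$ and $m_0\in(0,1]$ such that
\[
C(T_0^{-\gamma}+|\kappa|m_0^p)\le1-2^{-\nu/2},
\]
where $C$ is the constant in Proposition~\ref{prop:energy}. For small $\varepsilon$, Lemma~\ref{lem:local} gives a solution on $[0,T_0]$ with $\|u\|_{\Sigma^s}\lesssim\varepsilon$. In particular, $m\lesssim\cE\lesssim\varepsilon$ on $[1,T_0]$.

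Suppose that the solution exists up to a time $t_1>T_0$ and that $m\le m_0$ on $[1,t_1]$. On each dyadic interval beyond $T_0$, Proposition~\ref{prop:energy} gives $\cE^*\le2^{\nu/2}\cE(T)$. Hence
\begin{equation}\label{eq:growth}
\cE(t)\lesssim\varepsilon t^{\nu/2},\qquad 1\le t\le t_1.
\end{equation}
Summing \eqref{eq:m} over dyadic $T$ gives $m\le C_1\varepsilon$ on $[1,t_1]$, with $C_1$ independent of $t_1$. Take $C_1\varepsilon_0\le m_0/2$. The continuity of $m$ and the continuation criterion in Lemma~\ref{lem:local} show that the solution is global. Thus \eqref{eq:decay} and \eqref{eq:growth} hold for all times.

\emph{Pointwise asymptotics.} Fix a large $t$ and a dyadic $T$ with $T\le t<2T$. Consider a point with $\varrho\ge T^{-1/8}$; this includes the region $r\ge2t^{7/8}$. At this point \eqref{eq:ode} holds on every dyadic interval $[T',2T']$ with $T'\ge T$, with error $O(\varepsilon(T')^{-\nu/2})$. Summing the errors shows that $|v(\tau)|$ has a limit $a$ and that
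\[
\big||v(\tau)|-a\big|\lesssim\varepsilon\tau^{-\nu/2},\qquad\tau\ge T.
\]
For bounded $x,a\ge0$ we have $x|x^p-a^p|\lesssim|x-a|$. By \eqref{eq:ode} again, $v(\tau)e^{i\kappa a^p\Theta(\tau)}$ therefore changes by $O(\varepsilon(T')^{-\nu/2})$ on $[T',2T']$. It converges to a limit $W$ with $|W|=a\lesssim\varepsilon$. This defines $W$ on all of $X_0$, and
\begin{equation}\label{eq:vW}
\big|v(t)-We^{-i\kappa|W|^p\Theta(t)}\big|\lesssim\varepsilon t^{-\nu/2},\qquad\varrho\ge2t^{-1/8}.
\end{equation}

\emph{Asymptotics in $L^2$.} Conservation of mass and energy, (A) and \eqref{eq:decay} give $\|\nabla u(t)\|\lesssim\varepsilon$. Since $|\partial_t\|ru\|^2|\lesssim\|ru\|\,\|\nabla u\|$, we obtain $\|ru(t)\|\lesssim\varepsilon\la t\ra$. Fatou's lemma yields $\|\la\varrho\ra W\|_{L^2(X_0)}\lesssim\varepsilon$.

Estimate $u-u_W$ using the $L^\infty$ bounds on $r\le2t^{7/8}$, using \eqref{eq:vW} on $2t^{7/8}\le r\le Kt$, and using the weighted bounds on $r\ge Kt$. This gives
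\[
\|u(t)-u_W(t)\|\lesssim\varepsilon\big(t^{-n/16}+K^{n/2}t^{-\nu/2}+K^{-1}\big).
\]
The choice $K=t^{\nu/5}$ proves \eqref{eq:asymp} with $\nu_0=\nu/5$. Finally, $\|u_W(t)\|\to\|W\|_{L^2(X_0)}$ by dominated convergence. Conservation of mass gives $\|W\|_{L^2(X_0)}=\|u_0\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By \eqref{eq:decay},
\[
\|\partial_t(e^{itH}u)\|\lesssim\|u\|_\infty^p\|u\|\lesssim\varepsilon^{1+p}t^{-np/2}.
\]
This proves the assertion for $p>2/n$.

Let $p=2/n$ and $\kappa\ne0$, and suppose that $e^{itH}u(t)\to u_+$. Extend the rescaled functions $v(t)$ by zero to $X_0$. By Theorem~\ref{thm:main} with $\kappa=0$, the rescaled function of a linear solution with data in $\Sigma^s$ converges in $L^2(X_0)$. By density, this holds for all data in $L^2$, and in particular for $u_+$.

It follows from \eqref{eq:asymp} that $We^{-i\kappa|W|^p\log t}$ converges in $L^2(X_0)$. Comparing the times $t$ and $e^\sigma t$ gives $W(e^{-i\kappa\sigma|W|^p}-1)=0$ almost everywhere, for each $\sigma\in\R$. Hence $W=0$, and so $u_0=0$.
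\end{proof}

\appendix

\section{The chain rule and the local Cauchy theory}\label{app:local}

Both lemmas below are standard. We include the proofs in the form used above. Let $q=1+\min(p,1)$ and $n/2<s<q$.

\begin{lemma}\label{lem:chain}
If $c$ is locally constant on $A_j$ and $|c|,|f|\le M$ there, then, uniformly in $j$,
\[
|F(f)-F(c)|_{j,s}\lesssim M^p|f-c|_{j,s}.
\]
Moreover, $\|F(f)\|_{\Sigma^s}\lesssim\|f\|_\infty^p\|f\|_{\Sigma^s}$.
\end{lemma}

\begin{proof}
Use an extension operator bounded on both $H^s$ and $L^\infty$, and a partition of unity. The first claim then reduces to
\[
\|F(c+k)-F(c)\|_{H^s(\R^n)}\lesssim M^p\|k\|_{H^s(\R^n)},\qquad\|k\|_\infty\lesssim M.
\]
The $L^2$ bound is immediate. Let $d_x$ and $d_x^2$ denote the first difference and the symmetric second difference with step $x$. Taylor's formula gives
\[
|d_x^2F(c+k)|\lesssim M^p|d_x^2k|+M^{1+p-q}\big(|d_xk|^q+|d_{-x}k|^q\big).
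\]
Since $0<s/q<1$, the difference characterization of $B^{s/q}_{2q,2q}$ gives, with Euclidean Littlewood--Paley projections $P_l$,
\[
\int\frac{\|d_xk\|_{2q}^{2q}}{|x|^{n+2s}}\,dx\lesssim\sum_{l\ge0}2^{2sl}\|P_lk\|_{2q}^{2q}\lesssim M^{2q-2}\|k\|_{H^s}^2.
\]
The claim follows from the characterization of $H^s$ by second differences.

For the last assertion, take $c=0$ and sum over a uniform cover of $X$ by coordinate balls of fixed radius. The weighted $L^2$ bound is pointwise.
\end{proof}

\begin{lemma}\label{lem:local}
For $0\le\sigma\le2$, the group $e^{-itH}$ is strongly continuous on $\Sigma^\sigma$, and multiplication by $e^{\pm i\phi/4t}$ is bounded on $\Sigma^\sigma$ uniformly in $t\ge1$.

For $u_0\in\Sigma^s$, equation \eqref{eq:nls} has a unique maximal solution that is continuous with values in $\Sigma^s$. It conserves mass and energy, and it can be continued as long as $\|u(t)\|_\infty$ stays bounded. For each $T_0$ and all sufficiently small data, it exists on $[0,T_0]$ and satisfies $\|u(t)\|_{\Sigma^s}\le C_{T_0}\|u_0\|_{\Sigma^s}$ there.
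\end{lemma}

\begin{proof}
Cover $X$ by coordinate balls of fixed radius with centres $x_i$. After localization and Fourier transformation, the $\Sigma^\sigma$ norm becomes an $L^2$ norm with weight $(\la\xi\ra+r(x_i))^\sigma$. These spaces therefore form an interpolation scale.

Integration by parts gives $\|r\nabla f\|\lesssim\|f\|_{\Sigma^2}$. This proves the multiplier bound for $\sigma=2$. It also gives $\|[H,r^2]f\|\lesssim\|f\|_{\Sigma^2}$, so Gronwall's inequality proves the assertion about the group for $\sigma=2$. Interpolation with $L^2$ gives the remaining values of $\sigma$.

Since $\Sigma^s\subset L^\infty$, Lemma~\ref{lem:chain} shows that the Duhamel map preserves a ball of $L^\infty_t\Sigma^s$ for short times. The ball is complete in the metric of $L^\infty_tL^2$, and the map is a contraction in this metric because
\[
\|F(u)-F(\tilde u)\|\lesssim(\|u\|_\infty+\|\tilde u\|_\infty)^p\|u-\tilde u\|.
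\]
The same inequality gives uniqueness in $C_t(L^2\cap L^\infty)$. Duhamel's formula gives continuity in $\Sigma^s$.

The continuation criterion and the small-data bound follow from Lemma~\ref{lem:chain} and Gronwall's inequality. Since $s>1$, the solution is continuous in $H^1$, and the usual conservation laws for $H^1$ solutions apply.
\end{proof}

\end{document}
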